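\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\E{\mathbf{E}}
\def\Pb{\mathbf{P}}
\def\T{\mathbb{T}}
\def\R{\mathcal{R}}

\begin{document}

\title{When does cross-validation work in ill-posed linear models?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate $\beta$ from $Y=X\beta+\sigma\xi$ by a spectral regularization whose parameter is chosen by Mallows' criterion or, when $\sigma$ is unknown, by generalized cross-validation. These rules are designed for prediction, and Golubev asked whether they also control $\E\|\hat\beta-\beta\|^2$ uniformly in $\beta$. For the spectral cut-off, Landweber's iterations and the gradient flow, we show that they mimic the estimation oracle under one explicit condition on the spectrum of $X^\top X$. In infinite dimension this condition is also necessary, provided the ratios of consecutive eigenvalues are bounded. For Tikhonov's method the oracle inequality fails in every infinite-dimensional problem; under the same spectral condition we find the order of the risk at each $\beta$ and give a simple repair. For eigenvalues $k^{-\gamma}$, the asymptotic worst-case inefficiency of the cut-off is exactly $1+\gamma$. For eigenvalues $e^{-\kappa k}$, the squared error has tail index $(1-\log 2)/(2\kappa)$, whatever the signal and the method, so the risk blows up once $\kappa$ exceeds $(1-\log2)/2$.
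\end{abstract}

\section{Introduction and main results}

Suppose that a vector $\beta\in\mathbb{R}^p$ is to be estimated from the observations
\[
Y=X\beta+\sigma\xi,
\]
where the $n\times p$ matrix $X$ is known and has rank $p$, and $\xi\sim\mathcal N(0,I_n)$. Let $\lambda(1)\ge\dots\ge\lambda(p)>0$ and $\psi_1,\dots,\psi_p$ be the eigenvalues and orthonormal eigenvectors of $X^\top X$. We write $\beta(k)=\langle\beta,\psi_k\rangle$ and choose the units so that $\lambda(1)=1$.

The least squares estimate $\hat\beta_{LS}$ has risk $\sigma^2\sum_k\lambda^{-1}(k)$, which makes it useless when small eigenvalues are present. A spectral regularization \cite{EHN} damps the corresponding coordinates:
\[
\hat\beta_t=\sum_{k=1}^p h_t(k)\langle\hat\beta_{LS},\psi_k\rangle\psi_k,\qquad t\ge1 .
\]
Here $t$ is the reciprocal of the usual regularization parameter. With $r_t=1-h_t$, the risk of this estimate is
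\[
L_t(\beta)=B(t)+\sigma^2V(t),\qquad B(t)=\sum_{k=1}^p r_t^2(k)\beta^2(k),\quad V(t)=\sum_{k=1}^p\frac{h_t^2(k)}{\lambda(k)} .
\]
The classical methods are
\begin{itemize}
\item the spectral cut-off, $r_t(k)=\mathbf 1\{t\lambda(k)<1\}$;
\item Landweber's iterations, $r_t(k)=[1-\lambda(k)]^t$;
\item Showalter's method, or gradient flow, $r_t(k)=e^{-t\lambda(k)}$;
\item Tikhonov's method of order $\nu\ge1$, $r_t(k)=[1+t\lambda(k)/\nu]^{-\nu}$, which is ridge regression for $\nu=1$.
\end{itemize}
They belong to the following subclass of Kneip's ordered smoothers \cite{K}.

\begin{definition}\label{d1}
A method is admissible if, for all $1\le s\le t$:
\begin{enumerate}
\item[(a)] $r_t(k)\in[0,1]$ is nondecreasing in $k$, and $r_t(k)=r_s(k)\varphi_{s,t}(k)$, where $\varphi_{s,t}(k)\in[0,1]$ is nondecreasing in $k$;
\item[(b)] $h_t(k)\le t\lambda(k)$, and $g_t(k)=[1+t\lambda(k)]r_t(k)$ satisfies $g_t(k)\le2\min\{1,g_s(k)\}$;
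\item[(c)] either the method is the cut-off, for which we put $c_0=1$, or $h_t(k)$ is continuous in $t$ and $h_t(k)\ge c_0>0$ whenever $t\lambda(k)\ge1/2$.
\end{enumerate}
\end{definition}

Indeed, for the last three methods $g_t(k)\le1$ is nonincreasing in $t$ and
\begin{equation}\label{smooth}
\tfrac12\min\{1,t\lambda(k)\}\le h_t(k)\le\min\{1,t\lambda(k)\}.
\end{equation}

Let $N(t)=\sum_kh_t(k)$. The most common data-driven parameter $\hat t$ minimizes Mallows' criterion \cite{M}
\begin{equation}\label{CL}
\|Y-X\hat\beta_t\|^2+2\sigma^2N(t)
\end{equation}
or, when $\sigma$ is unknown, the generalized cross-validation (GCV) criterion \cite{W,GHW}
\begin{equation}\label{GCV}
\|Y-X\hat\beta_t\|^2\big/[1-N(t)/n]^2 .
\end{equation}
We call both rules cross-validation. The minimum is taken over a closed set $\T\subseteq[1,T]$ that contains $1$ and meets $[t,2t]$ for every $t\in[1,T]$. Thus $\T$ may be an interval, a range of integers or a geometric grid. For GCV we assume that $N(T)\le\rho n$ for some $\rho<1$, which is automatic when $p\le\rho n$. For \eqref{CL} we put $\rho=0$.

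We also consider the \emph{infinite model} $n=p=T=\infty$. In it $\lambda(k)\to0$, $\beta\in\ell_2$, $N(t)<\infty$, and $\hat t$ minimizes \eqref{CL} with the constant $\|Y\|^2$ removed. This is the common limit of the two rules (see Remark \ref{r2}). Any measurable minimizer may be used. If there is none, the loss is declared infinite.

For the prediction risk $\E\|X\hat\beta-X\beta\|^2$, cross-validation is well understood \cite{Li,K}. In an inverse problem, however, the object of interest is $\beta$. Golubev \cite{G2} asked whether the rule \eqref{CL} works for the risk $\E\|\hat\beta-\beta\|^2$. He noted that no oracle inequality uniform in $\beta$ was known, and that the risk blows up when the eigenvalues decay at a sufficiently fast exponential rate. The oracle inequalities of \cite{CGPT,CG,G1,G2} concern other criteria, built for the estimation loss. Their penalties involve $\sum_kh_t(k)/\lambda(k)$, which diverges as $p\to\infty$ for every method satisfying \eqref{smooth}.

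Several partial answers are available. Wahba and Wang \cite{WW} and Lukas \cite{Lu} studied minimizers of \emph{expected} criteria in stronger norms. For known $\sigma$, Chernousova and Golubev \cite{ChG} obtained minimax rates over ellipsoids for the cut-off. Li and Werner \cite{LW} extended them to general filters under source conditions, through a bound in terms of the prediction oracle. Closest to the question are Jahn and Kirilin \cite{JK}. For the cut-off with $\lambda(k)\asymp k^{-\gamma}$, they proved that the error of GCV is of the order of the oracle risk with a probability that tends to one as the oracle dimension grows. Their noise needs only a finite variance. They also conjectured that GCV is inconsistent for general ill-posed problems, with exponential spectra as the suspected obstacle. Occasional very large errors were observed numerically in \cite{Lucka}.

To see what should be expected, notice that cross-validation may overlook a prediction error of order $\sigma^2N(t)$. At eigenvalues of order $1/t$, this error is multiplied by $t$ when we pass from $X\beta$ to $\beta$. The same factor applies to the prediction bias. This suggests the benchmark
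\begin{equation}\label{bench}
\R(\beta)=\inf_{t\in\T}\biggl\{\sum_{k=1}^p[1+t\lambda(k)]r_t^2(k)\beta^2(k)+\sigma^2tN(t)\biggr\}.
\end{equation}
Denote
\[
W_m=\sum_{k\le m}\lambda^{-1}(k),\qquad W(t)=\sum_{k:\,t\lambda(k)\ge1}\lambda^{-1}(k).
\]
Our general bound uses two conditions, with constants $A,\kappa>0$:
\begin{align}
W_{m+j}&\le Ae^{\kappa j}W_m, && 1\le m\le m+j\le p,\label{G}\\
t\sum_{k:\,t\lambda(k)<1}h_t(k)&\le AW(t), && t\ge1.\label{Tl}
\end{align}
The permitted values of $\kappa$ are governed by
\[
\kappa_\rho=\frac{1-\rho}{2-\rho}-\frac12\log(2-\rho)>0 .
\]
In particular, $\kappa_0=(1-\log2)/2\approx0.153$ and $\kappa_{1/2}\approx0.131$.

The main difficulty is to control the variance at the random point $\hat t$. A bound on $N(\hat t)$ up to a constant factor is not enough, because $W(t)$ may be exponential in $N(t)$. The following result overcomes this difficulty.

\begin{proposition}\label{p1}
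Let the method be admissible, let \eqref{G} and \eqref{Tl} hold, and let $0<q<\kappa_\rho/\kappa$. Then for all $\beta$, $\sigma$ and $x\ge1$,
\[
\Pb\bigl\{\sigma^2W(\hat t)>x\R(\beta)\bigr\}\le Cx^{-q},
\]
where $C$ depends only on $A,\kappa,q,\rho,c_0$.
\end{proposition}

\begin{theorem}\label{t1}
Under the assumptions of Proposition \ref{p1}, for all $\beta$ and $\sigma$,
\[
\E\|\hat\beta_{\hat t}-\beta\|^{2q}\le C\R^q(\beta),
\]
where $C$ depends only on $A,\kappa,q,\rho,c_0$.
\end{theorem}

No source condition is imposed, and the constant does not depend on $n$ or $p$. Whether $\R(\beta)$ can be replaced by the oracle risk is decided by the condition
\begin{equation}\label{Reg}
tN(t)\le AW(t),\qquad 1\le t\le1/\lambda(p).
\end{equation}

\begin{theorem}\label{t2}
Let the method be admissible, let \eqref{Reg} hold, and let $T\le1/\lambda(p)$. There are $c,C>0$, depending only on $A,\rho,c_0$, such that for all $\beta$ and $\sigma$
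\begin{equation}\label{two}
c\min\{\R(\beta),\sigma^2W(T)\}\le\E\|\hat\beta_{\hat t}-\beta\|^2\le C\R(\beta).
\end{equation}
For the cut-off, Landweber's and Showalter's methods,
\begin{equation}\label{OI}
\E\|\hat\beta_{\hat t}-\beta\|^2\le C\inf_{t\in\T,\ t\le T/2}L_t(\beta)\qquad\text{for all }\beta\text{ and }\sigma.
\end{equation}
Inequality \eqref{OI} also holds for ridge regression if its parameter $\hat t$ is obtained by cross-validating Tikhonov's method of order $3/2$.
\end{theorem}

In the infinite model $W(T)=\infty$, so \eqref{two} gives the order of the risk at every individual $\beta$. The next theorem is the converse of \eqref{OI}.

\begin{theorem}\label{t3}
Consider the infinite model.
\begin{enumerate}
\item[(i)] Let $\sup_k\lambda(k)/\lambda(k+1)<\infty$. For the cut-off, Landweber's and Showalter's methods, \eqref{OI} holds for some $C$ if and only if \eqref{Reg} holds for some $A$. For the cut-off with simple eigenvalues and $\T=[1,\infty)$, the assumption on the ratios can be dropped.
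\item[(ii)] For Tikhonov's method of any order, tuned by its own cross-validation criterion, \eqref{OI} fails for every spectrum and every $C$.
\end{enumerate}
\end{theorem}

For ridge regression, the bias in \eqref{bench} is $\sum_k\beta^2(k)/[1+t\lambda(k)]$, whereas the oracle has squared denominators. Thus \eqref{two} is a two-sided, pointwise form of the early saturation known at the level of rates from \cite{Lu,LW}. The use of the order $3/2$ is borrowed from the Raus--Gfrerer correction of the discrepancy principle \cite{Gf}.

For the cut-off, the constant can be found exactly.

\begin{theorem}\label{t4}
Consider the cut-off in the infinite model with $\T=[1,\infty)$, and let $W_{m+1}/W_m\to1$. For every $\epsilon>0$ there is $C_\epsilon$, depending also on the spectrum, such that for all $\beta$ and $\sigma$
\begin{equation}\label{sharp}
\E\|\hat\beta_{\hat t}-\beta\|^2\le(1+\epsilon)\inf_{t\ge1}\bigl\{B(t)+\sigma^2tN(t)\bigr\}+C_\epsilon\sigma^2 .
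\end{equation}
Moreover, with $L_*(\beta)=\inf_tL_t(\beta)$ and $\mathcal M=\{m:\lambda(m)>\lambda(m+1)\}$,
\begin{equation}\label{ineff}
\lim_{x\to\infty}\ \sup_{\beta:\,L_*(\beta)\ge x\sigma^2}\frac{\E\|\hat\beta_{\hat t}-\beta\|^2}{L_*(\beta)}=\limsup_{m\to\infty,\ m\in\mathcal M}\frac{m}{\lambda(m)W_m}.
\end{equation}
If $k^\gamma\lambda(k)$ has a finite positive limit, the right-hand side equals $1+\gamma$.
\end{theorem}

Our last result locates the blow-up and shows that $\kappa_0$ in Theorem \ref{t1} cannot be increased.

\begin{theorem}\label{t5}
Consider any admissible method in the infinite model.
\begin{enumerate}
\item[(i)] If $\lambda(k)\asymp e^{-\kappa k}$ with $\kappa>0$, then for every $\beta$ and $\sigma$
\[
\lim_{x\to\infty}\frac{\log\Pb\{\|\hat\beta_{\hat t}-\beta\|^2>x\}}{\log x}=-\frac{1-\log2}{2\kappa}.
\]
The risk is at most $C\R(\beta)$ if $\kappa<\kappa_0$, and it is infinite if $\kappa>\kappa_0$. For every $\kappa$, however, $\hat\beta_{\hat t}\to\beta$ in probability as $\sigma\to0$.
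\item[(ii)] If $\lambda(k+1)/\lambda(k)\to0$, there are $\beta\in\ell_2$, $c>0$ and noise levels $\sigma_i\to0$ at which $\Pb\{\|\hat\beta_{\hat t}-\beta\|^2\ge2^i\}\ge c$ for all large $i$.
\end{enumerate}
\end{theorem}

So the inconsistency conjectured in \cite{JK} does occur. For exponential spectra it concerns only the moments of the error, while for faster decay it occurs in probability.

It remains to see what the conditions mean for standard spectra. Condition \eqref{Tl} is void for the cut-off. If $\lambda(k)\asymp k^{-\gamma}$, then \eqref{Reg} holds for the cut-off when $\gamma>0$, and for every admissible method when $\gamma>1$. In the infinite model the methods satisfying \eqref{smooth} need $\gamma>1$ to have finite variance. If $\lambda(k)\asymp\exp(-\kappa k^\theta)$ with $0<\theta\le1$, then \eqref{G} and \eqref{Tl} hold, and for $\theta<1$ the exponent in \eqref{G} can be taken arbitrarily small. In this case $tN(t)\asymp W(t)\log(et)$, so \eqref{Reg} fails by a logarithm. For $\theta=1$, a logarithmic loss is known to be unavoidable for adaptive estimators \cite{Ts}.

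We do not treat the risk at the boundary $\kappa=\kappa_0$, and we do not claim that $\kappa_\rho$ is optimal for $\rho>0$.

\section{Proofs}

By homogeneity we take $\sigma=1$ unless stated otherwise, and we write $\R=\R(\beta)$. The letters $c,C$ denote positive constants that may change from line to line. In Sections \ref{s21}--\ref{s23} they depend only on the parameters listed in the statement being proved. Later they may also depend on the spectrum and the method.

\subsection{Admissible methods and their basic properties}\label{s21}

Put $w(k)=1/\lambda(k)$ and $\mu(k)=\sqrt{\lambda(k)}\beta(k)$. For $p<k\le n$, put $\mu(k)=0$ and $r_t(k)=\varphi_{s,t}(k)=1$. In a basis of left singular vectors of $X$, the data are $z(k)=\mu(k)+\xi'(k)$, with i.i.d.\ standard Gaussian $\xi'(k)$. We often omit the argument $k$ in sums. Then
\[
\|Y-X\hat\beta_t\|^2=\sum_{k\le n}r_t^2z^2,\qquad
\ell(t)\stackrel{\rm def}{=}\|\hat\beta_t-\beta\|^2=\sum_{k\le p}w\,(h_t\xi'-r_t\mu)^2 .
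\]
We use the notation
\begin{gather*}
\Pi(t)=\sum r_t^2\mu^2,\qquad\bar B(t)=B(t)+t\Pi(t),\qquad N_2(t)=\sum h_t^2,\\
M(t)=\#\{k:w(k)\le t\},\quad Z(t)=\sum wh_t^2\xi'^2,\quad Z_*(x)=\sup\{Z(t):W(t)\le x\},
\end{gather*}
with $\sup\emptyset=0$. Thus $\R=\inf_\T\{\bar B(t)+tN(t)\}$, and
\begin{equation}\label{tri}
\sqrt{B(t)}-\sqrt{Z(t)}\le\sqrt{\ell(t)}\le\sqrt{B(t)}+\sqrt{Z(t)}.
\end{equation}
Definition \ref{d1} gives at once
\begin{equation}\label{elem}
h_t\le t/w,\quad r_t\le2w/t,\quad c_0^2W(t)\le V(t),\quad c_0W(t)\le c_0tM(t)\le tN(t).
\end{equation}

\begin{lemma}\label{l1}
For $1\le s\le t$,
\begin{equation}\label{bias}
\bar B(t)\le2\bar B(s),\qquad\int_s^\infty\Pi(u)\,du\le4\bar B(s).
\end{equation}
If \eqref{Tl} holds, then $\E Z_*^a(x)\le C(a)x^a$ for every $a\ge1$, and, unless the method is the cut-off,
\begin{equation}\label{doub}
W(2t)\le CW(t),\qquad t\ge1 .
\end{equation}
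\end{lemma}

\begin{proof}
The first bound follows from $\bar B(t)=\sum g_tr_t\beta^2$. For the second, integrate the inequality $\Pi(u)\le4\sum\lambda g_s^2\beta^2/(1+u\lambda)^2$ over $u\ge s$.

Under \eqref{Tl}, $V(t)\le W(t)+t\sum_{w>t}h_t\le(1+A)W(t)$. By Minkowski's inequality, $\E Z^a(t)\le C(a)V^a(t)$. Since $Z(t)$ is nondecreasing, the bound for $Z_*$ follows by monotone convergence. Finally, $W(2t)-W(t)\le(2t/c_0)\sum_{w>t}h_t\le2AW(t)/c_0$.
\end{proof}

\begin{lemma}\label{l2}
For every $u\ge1$, $\Pb\{\ell(t)\ge V(u)/4\text{ for all }t\ge u\}\ge1/24$.
\end{lemma}

\begin{proof}
Let $\eta(k)=\xi'^2(k)$ if $\xi'(k)$ and $\mu(k)$ have opposite signs, and $\eta(k)=0$ otherwise; zero counts as positive. For $t\ge u$ we have $\ell(t)\ge Z^-(u)\stackrel{\rm def}{=}\sum wh_u^2\eta$. The mean of $Z^-(u)$ is $V(u)/2$, and its second moment is at most $3V^2(u)/2$. It remains to apply the Paley--Zygmund inequality.
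\end{proof}

In the infinite model, $\hat t$ minimizes
\[
U(t)=\sum(r_t^2-1)z^2+2N(t).
\]
Let $U_0(t)$ be the same expression with $\xi'$ in place of $z$. Then $U_0(t)=N_2(t)-\sum(1-r_t^2)(\xi'^2-1)$. The variable
\[
\Xi_\epsilon=\sup_{j\ge0}\Bigl\{\Bigl|\sum_{k\le j}(\xi'^2-1)\Bigr|-\epsilon j\Bigr\}
\]
is a.s.\ finite for every $\epsilon>0$. The sequence $1-r_t^2(k)$ is nonincreasing, bounded by $1$, and has sum at most $2N(t)$. Summation by parts therefore gives
\begin{equation}\label{abel}
|U_0(t)-N_2(t)|\le2\epsilon N(t)+\Xi_\epsilon,\qquad t\ge1.
\end{equation}
Since $\mu\in\ell_2$, the same bound holds for $U$, with another finite random variable. Under \eqref{Tl} we have $N(t)\le(1+A)M(t)\le CN_2(t)$. Hence $U(t)\to\infty$, and a minimizer exists a.s.

\subsection{Controlling the data-driven parameter}

The first lemma bounds the probability that cross-validation takes in $j$ coordinates that carry little signal.

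\begin{lemma}\label{l3}
For every $\kappa'\in(0,\kappa_\rho)$ there is $\epsilon=\epsilon(\kappa',\rho)\in(0,1)$ with the following property. Let $s\in\T$, and let $I\subseteq\T\cap[s,\infty)$ be a nonempty set on which $N$ varies by at most $1$. Suppose that $j$ indices $k$ satisfy $r_s(k)\ge1-\epsilon$ and $r_t(k)\le\epsilon$ for all $t\in I$. Then
\[
\Pb\{\hat t\in I\}\le\exp\{1+\Pi(s)/2-\kappa'j\}.
\]
\end{lemma}

\begin{proof}
Put $b=r_s$, $\bar r=\inf_{t\in I}r_t$ and $\bar N=\sum(1-\bar r)=\sup_IN$. Define
\[
a=\bar r\quad\text{for \eqref{CL}},\qquad a=\frac{n-N(s)}{n-\bar N+1}\,\bar r\quad\text{for \eqref{GCV}}.
\]
In both cases $0\le a\le\bar r/(1-\rho)\le b/(1-\rho)$. We claim that $\hat t\in I$ implies
\begin{equation}\label{quad}
\sum(b^2-a^2)z^2\ge2\sum b(b-a)-\frac2{1-\rho}.
\end{equation}

For \eqref{CL}, compare the criterion at $\hat t$ and at $s$. The left-hand side of \eqref{quad} is at least $2[N(\hat t)-N(s)]\ge2\sum(b-a)-2$, and $b-a\ge b(b-a)$.

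For GCV, the same comparison and $n-N(\hat t)\le n-\bar N+1$ show that the left-hand side is nonnegative. By Definition \ref{d1}(a), $\bar r=b\varphi$, where $b$ and $\varphi$ are nondecreasing in $k$. Chebyshev's sum inequality with weights $b$ gives $\sum b\cdot\sum b\bar r\ge\sum b^2\cdot\sum\bar r$. Since $\sum b=n-N(s)$ and $\sum\bar r=n-\bar N$, we get
\[
\sum b(b-a)\le\frac{\sum b^2}{n-\bar N+1}\le\frac1{1-\rho}.
\]
This proves \eqref{quad}.

Let $v=(1-\rho)/(2-\rho)\le1/2$ and $d=b^2-a^2$. For each coordinate,
\[
\E e^{vdz^2/2}=(1-vd)^{-1/2}\exp\Bigl\{\frac{vd\mu^2}{2(1-vd)}\Bigr\}\le(1-vd)^{-1/2}e^{b^2\mu^2/2}.
\]
By \eqref{quad} and Markov's inequality,
\begin{equation}\label{cher}
\log\Pb\{\hat t\in I\}\le1+\frac{\Pi(s)}2-\frac12\sum\bigl[\log(1-vd)+2vb(b-a)\bigr].
\end{equation}
Write $a=by$ with $0\le y\le1/(1-\rho)$. By concavity of the logarithm, each term of the last sum is at least $b^2f(y)$, where
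\[
f(y)=\log[1+v(y^2-1)]-2v(y-1),\qquad f'(y)=\frac{2v(y-1)[1-v(1+y)]}{1+v(y^2-1)}.
\]
Our choice of $v$ ensures that $v(1+y)\le1$. Hence $f(y)\ge f(1)=0$, and all terms are nonnegative. Moreover, $f(0)=2\kappa_\rho$. At the $j$ distinguished indices, $b\ge1-\epsilon$ and $y\le\epsilon/[(1-\rho)(1-\epsilon)]$. For small $\epsilon$ each of them contributes at least $2\kappa'$ to the sum in \eqref{cher}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Take $\kappa'\in(q\kappa,\kappa_\rho)$ and $\epsilon$ from Lemma \ref{l3}. Decrease $\epsilon$ so that $\kappa'-\epsilon\ge q\kappa$. Put $K=1$ for the cut-off and $K=2/\epsilon$ otherwise. By \eqref{elem} and \eqref{doub}, $W(Kt)\le CW(t)$ for $t\ge1$, and
\begin{equation}\label{onoff}
r_t(k)\le\epsilon\ \text{ if }w(k)\le t/K,\qquad r_t(k)\ge1-\epsilon\ \text{ if }w(k)>Kt.
\end{equation}
Fix $s_0\in\T$ with $\bar B(s_0)+s_0N(s_0)\le2\R$. Then $1\le W(Ks_0)\le C\R$.

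It suffices to show that $\Pb\{\hat t\in\T_x\}\le Cx^{-q}$ for all large $x$, where
\[
\T_x=\{t\in\T:x\R<W(t)\le2x\R\}.
\]
The proposition then follows by summing over $x,2x,4x,\dots$. Suppose $\T_x$ is nonempty and let $\tau$ be its smallest point, which exists because $W$ is a right-continuous step function. For large $x$ we have $\tau>Ks_0$. Hence $m=M(\tau/K)$ satisfies
\begin{equation}\label{Wm}
W_m\ge cx\R .
\end{equation}

We look for a comparison point beyond which there are many coordinates but little signal. For $u\ge s_0$, put
\[
J(u)=\#\{k\le m:w(k)>Ku\},\qquad\Pi_*(u)=\Pi(\max\{u/2,s_0\}).
\]
By \eqref{bias},
\begin{equation}\label{intPi}
s_0\Pi_*(s_0)+\int_{s_0}^\infty\Pi_*(u)\,du\le10\bar B(s_0)\le20\R .
\end{equation}
Call $u$ good if $\Pi_*(u)\le\epsilon J(u)$. Let $j$ be the largest value of $J$ at a good point, and let $j=0$ if there is no good point. We claim that, with $W_0=0$,
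\begin{equation}\label{claim}
W_{m-j}\le C\R .
\end{equation}
This is clear if $j=m$ or $w(m-j)\le Ks_0$. Otherwise put $u_1=w(m-j)/K>s_0$. For $s_0\le u<u_1$ we have $J(u)\ge j+1$, so $u$ is not good and $J(u)<\Pi_*(u)/\epsilon$. Every $k\le m-j$ with $w(k)>Ks_0$ satisfies
\[
\frac{w(k)}K=s_0+\int_{s_0}^{u_1}\mathbf 1\{w(k)>Ku\}\,du .
\]
Summing over these $k$ and using \eqref{intPi}, we obtain
\[
W_{m-j}\le W(Ks_0)+K\Bigl[s_0J(s_0)+\int_{s_0}^{u_1}J(u)\,du\Bigr]\le C\R,
\]
which is \eqref{claim}.

Now $W_m-W_{m-j}\le j\tau$, and $W_m\le Ae^{\kappa j}\max\{W_{m-j},1\}$ by \eqref{G}. For large $x$, \eqref{Wm} and \eqref{claim} therefore give
\begin{equation}\label{jbig}
j\ge cx\R/\tau,\qquad e^{\kappa j}\ge cx .
\end{equation}
In particular $j\ge1$. Take a good $u$ with $J(u)=j$, and let $s$ be the largest point of $\T$ not exceeding $u$. Then $\max\{u/2,s_0\}\le s\le u<\tau$, so $\Pi(s)\le\epsilon j$. By \eqref{onoff}, the $j$ indices counted by $J(u)$ meet the requirements of Lemma \ref{l3} for any $I\subseteq\T_x$.

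For $t\in\T_x$, we get from \eqref{elem}, \eqref{Tl} and \eqref{jbig}
\[
N(t)-N(\tau)\le\sum_{w\le t}r_\tau+\sum_{w>t}h_t\le\frac{(2+A)W(t)}\tau\le Cj .
\]
Thus $\T_x$ splits into at most $Cj$ sets on each of which $N$ varies by at most $1$. Lemma \ref{l3} and \eqref{jbig} yield
\[
\Pb\{\hat t\in\T_x\}\le Cj\,e^{\epsilon j/2-\kappa'j}\le Ce^{-q\kappa j}\le Cx^{-q}.\qedhere
\]
\end{proof}

The next lemma controls the bias.

\begin{lemma}\label{l4}
For every $s\in\T$ there is a random variable $\zeta_s\ge1$, with $\E\zeta_s^a\le C(a)$ for all $a\ge1$, such that
\[
\Pi(\hat t)\le C_1[\Pi(s)+\zeta_sN(s)],\qquad\bar B(\hat t)\le C[\bar B(s)+\zeta_ssN(s)].
\]
Here $C_1\ge1$ and $C$ depend only on $\rho$.
\end{lemma}

\begin{proof}
For $\hat t\ge s$, use the monotonicity of $\Pi$ and \eqref{bias}. Let $\hat t<s$ and $D=\sum(r_{\hat t}^2-r_s^2)z^2$. For \eqref{CL}, $D\le2N(s)$. For GCV,
\[
D\le\bigl\{[1-N(s)/n]^{-2}-1\bigr\}\sum r_s^2z^2\le\frac4{(1-\rho)^2}\Bigl[\Pi(s)+N(s)\frac{\|\xi\|^2}n\Bigr].
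\]
Since $\mu^2\le2z^2+2\xi'^2$, we have $\Pi(\hat t)-\Pi(s)\le2D+4\sum h_s\xi'^2$. This gives the first bound with
\[
\zeta_s=1+\frac{\sum h_s\xi'^2}{N(s)}+\frac{\|\xi\|^2}n,
\]
the last term being present only for GCV. The moments of $\zeta_s$ are bounded by Minkowski's inequality.

Finally, split $\bar B(\hat t)=\sum(w+\hat t)r_{\hat t}^2\mu^2$ at $w=2s$. As $r_s\ge1/2$ for $w>2s$, we get $\bar B(\hat t)\le3s\Pi(\hat t)+6B(s)$. The second bound follows.
\end{proof}

\subsection{Proofs of Theorems \ref{t1} and \ref{t2}}\label{s23}

\begin{proof}[Proof of Theorem \ref{t1}]
We show that
\begin{equation}\label{strong}
\E[\bar B(\hat t)+Z(\hat t)]^q\le C\R^q,
\end{equation}
which implies the theorem by \eqref{tri}. The bound for $\bar B(\hat t)$ is Lemma \ref{l4} with $s=s_0$.

Choose $q'\in(q,\kappa_\rho/\kappa)$ and $a>\max\{1,q\}$ with $q'(1-q/a)>q$. Split the sample space into the events $\{W(\hat t)\le\R\}$ and $\{2^{i-1}\R<W(\hat t)\le2^i\R\}$, $i\ge1$. H\"older's inequality, Proposition \ref{p1} with $q'$, and Lemma \ref{l1} give
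\[
\E Z^q(\hat t)\le C\sum_{i\ge0}\bigl[\E Z_*^a(2^i\R)\bigr]^{q/a}\,2^{-iq'(1-q/a)}\le C\R^q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
\emph{The upper bound.} Condition \eqref{Reg} implies \eqref{Tl}, whose left-hand side vanishes for $t\ge w(p)$. It also gives $tM(t)\le A'W(t)$ for $1\le t\le w(p)$, where $A'=A/c_0\ge1$.

Given $m<p$, let $m_0\le m$ be the number of indices with $w(k)<w(m+1)$. Letting $t\uparrow w(m+1)$ gives $m_0w(m+1)\le A'W_{m_0}$, which is trivial if $m_0=0$. Also $(m-m_0)w(m+1)=W_m-W_{m_0}$. Hence $W_{m+1}\le(1+A'/m)W_m$, and $W_{m+j}\le(ej)^{A'}W_m$ for $j\ge1$. So \eqref{G} holds with $\kappa=\kappa_\rho/2$ and a suitable constant, and Theorem \ref{t1} applies with $q=1$.

\emph{The oracle inequality.} For the cut-off, $\bar B(t)\le2B(t)$ and $tN(t)\le AV(t)$, which gives \eqref{OI}. For Landweber's and Showalter's methods, $r_{2t}=r_t^2$. Given $t\le T/2$, take $s\in\T\cap[2t,4t]$. Then
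\[
\bar B(s)\le2\bar B(2t)\le4\sum g_tr_t^3\beta^2\le4B(t),\qquad sN(s)\le AW(s)\le CV(t),
\]
and again \eqref{OI} follows.

For Tikhonov's method of order $3/2$, $(1+t\lambda)r_t^2\asymp(1+t\lambda)^{-2}$. Thus its $\bar B(t)$ is comparable to the squared bias of ridge regression. By \eqref{smooth}, the two methods also have comparable $N$, $Z$ and $V$. The claim for ridge regression now follows from \eqref{strong}, \eqref{tri} and \eqref{Reg}.

\emph{The lower bound.} Put $\R_*=\min\{\R,W(T)\}$. For a small $\delta>0$, let $\tau$ be the smallest point of $\T$ with $W(\tau)>\delta\R_*$. By Lemma \ref{l2}, with probability at least $1/24$,
\begin{equation}\label{lowvar}
\ell(t)\ge c_0^2\delta\R_*/4\qquad\text{for all }t\ge\tau .
\end{equation}
If $\tau=1$ we are done. Let $\tau>1$. On the event $\hat t<\tau$ we have $\hat tN(\hat t)\le A\delta\R\le\R/2$, and therefore $\bar B(\hat t)\ge\R/2$. For the cut-off this already gives $B(\hat t)\ge\R/4$.

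For the other methods, put $K=4C_1$, with $C_1$ from Lemma \ref{l4}. The set $\T$ meets $[\tau/3,\tau)$, so \eqref{doub} gives $W(2K\tau)\le C\delta\R_*$. For small $\delta$ this is less than $W(T)$, and there is a point $s\in\T\cap[K\tau,2K\tau]$. On the event $\hat t<\tau$, Lemma \ref{l4} and \eqref{bias} yield
\[
\hat t\,\Pi(\hat t)\le C_1\bigl[\bar B(s)/K+\zeta_ssN(s)\bigr]\le\bar B(\hat t)/2+C\delta\zeta_s\R .
\]
Hence $B(\hat t)\ge\R/4-C\delta\zeta_s\R$.

For every method, $Z(\hat t)\le Z_*(\delta\R)$ when $\hat t<\tau$. By Markov's inequality we can fix $\delta$ so small that, outside an event of probability $1/48$, $\hat t<\tau$ implies $B(\hat t)\ge\R/8$ and $Z(\hat t)\le\R/32$. Then $\ell(\hat t)\ge\R/32$ by \eqref{tri}. Together with \eqref{lowvar}, this shows that $\ell(\hat t)\ge c\R_*$ with probability at least $1/48$.
\end{proof}

\begin{remark}
For finite $n$, the upper bounds of Theorem \ref{t2} remain true for independent, centered, unit-variance sub-Gaussian $\xi(i)$, with constants that also depend on the sub-Gaussian norm. Only Lemma \ref{l3} needs a substitute. Inequality \eqref{quad} reads $\sum d(z^2-1)\ge\Delta-C$, where $\Delta=\sum(b-a)^2\ge j/2$ for small $\epsilon$, and $|d|\le C\min\{|b-a|,b^2\}$. When $\Pi(s)\le\epsilon j$, the Hanson--Wright inequality \cite{RV} and Hoeffding's inequality bound the probability of this event by $Ce^{-cj}$. This suffices, since \eqref{Reg} implies \eqref{G} with an arbitrarily small $\kappa$.
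\end{remark}

\subsection{Proof of Theorem \ref{t3}}

Sufficiency in (i) is contained in Theorem \ref{t2}. For the negative results we use vectors with a single nonzero coordinate $\beta(m)>0$. For such a vector,
\begin{equation}\label{spike}
U(t)=U_0(t)-[1-r_t^2(m)][z^2(m)-\xi'^2(m)].
\end{equation}

\begin{lemma}\label{l5}
For every $\epsilon>0$ there is $C_\epsilon$ with the following property. Let $t\in\T$, $1\le u<t$, and let $\beta$ be supported at $m$, with
\[
[r_u^2(m)-r_t^2(m)]\,\mu^2(m)=2N_2(t)+8\epsilon N(t)+C_\epsilon .
\]
Then $\E\ell(\hat t)\ge V(u)/192$.
\end{lemma}

\begin{proof}
We have $z^2-\xi'^2\ge\mu^2/2-2\xi'^2$. By \eqref{abel} and \eqref{spike}, for all $s\le u$,
\[
U(s)-U(t)\ge C_\epsilon/2-2\xi'^2(m)-2\Xi_\epsilon .
\]
For large $C_\epsilon$ this is positive, and so $\hat t>u$, with probability at least $47/48$. Now apply Lemma \ref{l2}.
\end{proof}

Notice that under \eqref{smooth}, multiplying $t$ by a constant changes $N$, $N_2$ and $V$ by at most constant factors.

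\medskip\noindent\emph{Necessity in (i).} Assume \eqref{OI}. We first show that
\begin{equation}\label{st1}
N(t)\le CN_2(t),\qquad t\ge1.
\end{equation}
For the cut-off, $N=N_2$. For the other two methods, take $m$ with $w(m)\ge4$, put $u=w(m)/4$, and choose $t\in\T\cap[w(m),2w(m)]$. Then $r_u^2(m)-r_t^2(m)\ge5/16$. The vector of Lemma \ref{l5} has $L_1(\beta)\le w(m)\mu^2(m)+V(1)$. Therefore \eqref{OI} implies
\[
V(u)\le Cu[N_2(u)+\epsilon N(u)+C_\epsilon],
\]
with $C$ independent of $\epsilon$. On the other hand, \eqref{smooth} gives $N(u)\le2N_2(u)+2V(u)/u$ and $N_2(u)\ge1/4$. Taking $\epsilon$ small, we get \eqref{st1} at the points $w(m)/4$. Their consecutive ratios are bounded, so \eqref{st1} holds everywhere.

Next we show that
\begin{equation}\label{st2}
tM(t)\le CV(t),\qquad t\ge1.
\end{equation}
Let $\beta$ be supported at $m$, with $\mu^2(m)=m/20$. If $h_t(m)\ge1/2$, then $N_2(t)\ge m/4$. For such $t$ and a small fixed $\epsilon$, \eqref{abel}, \eqref{spike} and \eqref{st1} give
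\[
U(t)\ge N_2(t)/2-\Xi_\epsilon-z^2(m)\ge m/40-\Xi_\epsilon-2\xi'^2(m).
\]
In contrast, $U(1)\le2N(1)$. So, with probability tending to one as $m\to\infty$, we have $h_{\hat t}(m)<1/2$ and $|\xi'(m)|\le\mu(m)/2$. Hence $\E\ell(\hat t)\ge c\,mw(m)$ for large $m$.

For $t\in\T\cap[Kw(m),2Kw(m)]$, \eqref{elem} gives $L_t(\beta)\le K^{-2}mw(m)+V(2Kw(m))$. With $K$ large, \eqref{OI} yields $mw(m)\le CV(2Kw(m))$ for large $m$, and so for all $m$. As the ratios $w(m+1)/w(m)$ are bounded, $tM(t)\le CV(2Kt)$ for all $t\ge1$. Therefore
\[
tM(t)\le2KW(t)+tM\bigl(t/(2K)\bigr)\le CV(t),
\]
which is \eqref{st2}.

For the cut-off, \eqref{st2} is the same as \eqref{Reg}. If the eigenvalues are simple and $\T=[1,\infty)$, we may take $t=w(m)$ in \eqref{OI} above. This gives $mw(m)\le CW_m$ without any assumption on the ratios. Then $(m-C)w(m)\le Cmw(m-1)$, so the ratios are bounded automatically.

For the other two methods, put $F(t)=\sum\min\{1,t\lambda\}$, so that $N\le F\le2N$. For any $K\ge1$ we have $N_2(t)\le M(Kt)+F(t)/K$. With $K$ large, \eqref{st1} gives $F(t)\le CM(Kt)$. Since $F(Kt)\le KF(t)$, there is $\eta>0$ such that $M(t)\ge\eta F(t)$ for all $t\ge1$.

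The function $F$ is concave, and its right derivative satisfies $tF'(t)=F(t)-M(t)\le(1-\eta)F(t)$. Thus $F(Kt)\le K^{1-\eta}F(t)$ for every $K\ge1$. By \eqref{st2},
\[
c\,tF(t)\le V(t)\le W(Kt)+t^2\sum_{w>Kt}\lambda\le W(Kt)+K^{-\eta}tF(t).
\]
For large $K$ we get $tF(t)\le CW(Kt)$, and then $KtF(Kt)\le CW(Kt)$. This proves \eqref{Reg} on $[K,\infty)$. On $[1,K]$ it holds after enlarging $A$.

\medskip\noindent\emph{Part (ii).} Since $V(w(m))\ge w(m)/4$, the continuous function $V(u)/\sqrt u$ is unbounded. So there are arbitrarily large $u\ge\nu$ such that
\[
V(s)\le\sqrt{s/u}\;V(u),\qquad 1\le s\le u .
\]
For such $u$, apply Lemma \ref{l5} with $m=1$, $\epsilon=1$ and $t\in\T\cap[4u,8u]$. As $r_t(1)\le r_u(1)/2$, the resulting vector satisfies $r_u^2(1)\beta^2(1)\le CN(u)$, and its risk is at least $V(u)/192$.

Fix $K\ge2$, and for $u\ge K$ take $s\in\T\cap[u/K,2u/K]$. Then $r_s(1)\le K^\nu r_u(1)$, so
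\[
L_s(\beta)\le CK^{2\nu}N(u)+\sqrt{2/K}\;V(u).
\]
By \eqref{smooth}, $V(u)\ge\frac12\sum h_u\min\{w,u\}$. Since $w(k)\to\infty$ and $N(u)\to\infty$, it follows that $N(u)=o(V(u))$. Letting $u\to\infty$ and then $K\to\infty$, we see that \eqref{OI} fails for every $C$. \qed

\subsection{Proof of Theorem \ref{t4}}

Martingale arguments for the cut-off go back to \cite{ChG}, and the ordering of the prediction and estimation oracles used below appears in \cite{BHR}.

It suffices to consider $t=w(m)$ with $m\in\mathcal M$ in \eqref{sharp}. Let $\epsilon\in(0,1/2)$, and put $B_m=\sum_{k>m}\beta^2$ and $\R'=B_m+mw(m)$. Then $\R\le2\R'$. The index $\hat m=M(\hat t)$ maximizes $\sum_{k\le j}(z^2-2)$ over $j\in\mathcal M$. Write $\ell_j$ for the loss of the cut-off that keeps $j$ coordinates.

First let $j=\min\{\hat m,m\}$ and $Q=\sum_{j<k\le m}\mu^2$. Then
\[
\ell_j\le B_m+w(m)\Bigl[\sum_{k\le j}\xi'^2+Q\Bigr],\qquad\sum_{j<k\le m}(z^2-2)\le0 .
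\]
Let $\Theta=\max_{0\le i\le m}\sum_{i<k\le m}(-2\mu\xi'-\epsilon\mu^2)$. The maximal inequality for the exponential martingale gives $\Pb\{\Theta>x\}\le e^{-\epsilon x/2}$. We have $(1-\epsilon)Q\le\sum_{j<k\le m}(2-\xi'^2)+\Theta$, and hence
\[
(1-\epsilon)\Bigl[\sum_{k\le j}\xi'^2+Q\Bigr]\le m+3\max_{i\le m}\Bigl|\sum_{k\le i}(\xi'^2-1)\Bigr|+\Theta .
\]
By Doob's inequality,
\begin{equation}\label{under}
\E\ell_{\min\{\hat m,m\}}\le B_m+\frac{w(m)}{1-\epsilon}\Bigl(m+C\sqrt m+\frac2\epsilon\Bigr)\le(1+C\epsilon)\R'+C_\epsilon .
\end{equation}

Now let $\hat m>m$. Then $\sum_{j<k\le\hat m}(z^2-2)\ge0$ for all $j\in\mathcal M$ with $j\le\hat m$. The sequence $w$ is nondecreasing and jumps only after such indices. Summation by parts gives $\sum_{m<k\le\hat m}w(z^2-2)\ge0$. Consequently,
\begin{equation}\label{over}
\ell_{\hat m}-\ell_m=\sum_{m<k\le\hat m}w(\xi'^2-\mu^2)\le2S_{\hat m},\qquad S_j=\sum_{m<k\le j}w(\xi'^2-1+\mu\xi'),
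\end{equation}
where $S_j=0$ for $j\le m$.

The assumption on $W_m$ implies that $w(k)\le\epsilon^2W_k+C_\epsilon$ for all $k$. By Doob's inequality, for $x\ge1$,
\[
\E\max_{j:\,W_j\le x\R'}S_j^2\le4\sum_{k>m:\,W_k\le x\R'}w(2w+\beta^2)\le12x\R'(\epsilon^2x\R'+C_\epsilon).
\]
The assumption also implies \eqref{G} for every $\kappa>0$. So $\Pb\{W_{\hat m}>x\R'\}\le Cx^{-4}$ by Proposition \ref{p1}. Splitting over $x=2^i$ and using the Cauchy--Schwarz inequality, we get $\E|S_{\hat m}|\le C\epsilon\R'+C_\epsilon\sqrt{\R'}$. Together with \eqref{under} and \eqref{over}, this proves \eqref{sharp} after a change of $\epsilon$.

Let $\Lambda\ge1$ be the right-hand side of \eqref{ineff}. If it is finite, then $mw(m)\le(\Lambda+\epsilon)W_m+C_\epsilon$ on $\mathcal M$, and \eqref{sharp} shows that the left-hand side is at most $\Lambda$.

Conversely, let $\beta$ be supported at $m\in\mathcal M$, with $\mu^2(m)=(1-\epsilon)m$. Then $(1-\epsilon)W_m\le L_*(\beta)\le W_m$. By \eqref{abel} and \eqref{spike}, for all $t\ge w(m)$,
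\[
U(t)\ge(1-\epsilon/2)m-\Xi_{\epsilon/4}-z^2(m).
\]
The right-hand side tends to infinity in probability as $m\to\infty$, while $U(1)\le2N(1)$. So $\hat t<w(m)$, and hence $\ell(\hat t)\ge(1-\epsilon)mw(m)$, with probability tending to one. This proves \eqref{ineff}. Finally, $w(k)\sim ck^\gamma$ implies $W_m\sim mw(m)/(1+\gamma)$. \qed

\subsection{Proof of Theorem \ref{t5}}

In both parts $w(k)$ grows at least geometrically, up to a constant factor. Hence \eqref{elem} gives
\begin{equation}\label{step}
\sum_k\bigl|r_t(k)-\mathbf 1\{w(k)>t\}\bigr|\le C,\qquad t\ge1.
\end{equation}

\noindent\emph{Part (i).} Here $W_m\asymp e^{\kappa m}$ and $W(t)\asymp t$, so \eqref{G} and \eqref{Tl} hold. Theorem \ref{t1} applies for every $q<\kappa_0/\kappa$. It gives the upper bound on the tail, and the risk bound when $\kappa<\kappa_0$. Next, $\bar B(t)\le2\sum r_t\beta^2\to0$ as $t\to\infty$. Hence $\R(\beta)\to0$ as $\sigma\to0$, which gives convergence in probability.

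For the lower bound on the tail, fix $\delta\in(0,1/2)$, take a large $m$, and choose $t\in\T\cap[w(m),2w(m)]$. By \eqref{step}, $N(t)\le m+C$ and $N(s)\ge M(s)-C$. For all $s$ with $M(s)<m$, another use of \eqref{step} gives
\begin{equation}\label{walk}
U(s)-U(t)\ge\sum_{M(s)<k\le m}(z^2-2)-C\max_{k\le m}z^2(k)-C .
\end{equation}
Let $\mathbf Q$ be the law under which $z(1),\dots,z(m)$ are i.i.d.\ $\mathcal N(0,2+\delta)$, the other coordinates being unchanged. Put $k_0=\lfloor(1-\delta)m\rfloor$. With $\mathbf Q$-probability tending to one,
\[
\min_{j\le k_0}\sum_{j<k\le m}(z^2-2)\ge\frac{\delta^2m}2,\qquad\max_{k\le m}z^2(k)\le\sqrt m,\qquad|z(k_0)|\ge\frac1m .
\]
On this event $\Omega_m$, and for large $m$, \eqref{walk} implies $M(\hat t)>k_0$. Thus $h_{\hat t}(k_0)\ge c_0$. Since $|\mu(k_0)|\le\|\beta\|\sqrt{\lambda(k_0)}$ is exponentially small,
\[
\ell(\hat t)\ge w(k_0)\,\frac{c_0^2}{4m^2}>e^{\kappa(1-2\delta)m}.
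\]

The Kullback--Leibler divergence of $\mathbf Q$ from $\Pb$ is
\[
\mathcal K=\frac m2\bigl[1+\delta-\log(2+\delta)\bigr]+\frac12\sum_{k\le m}\mu^2 .
\]
By the entropy inequality, $\log\Pb(\Omega_m)\ge-(\mathcal K+\log2)/\mathbf Q(\Omega_m)$. Therefore
\[
\liminf_{x\to\infty}\frac{\log\Pb\{\ell(\hat t)>x\}}{\log x}\ge-\frac{1+\delta-\log(2+\delta)}{2\kappa(1-2\delta)}.
\]
Letting $\delta\to0$ gives the stated limit. For $\kappa>\kappa_0$ it exceeds $-1$, so the risk is infinite.

\medskip\noindent\emph{Part (ii).} Choose $m_1<m_2<\cdots$ with $w(m_i+1)\ge8^iw(m_i)$, and put
\[
\sigma_i^2=\frac{4^{-i}}{w(m_i)},\qquad\beta(k)=\sum_{i:\,m_i\ge k}\sigma_i\sqrt{w(k)}\,(3+m_i-k).
\]
The $i$th summand has $\ell_2$-norm at most $C2^{-i}$, so $\beta\in\ell_2$.

Take $\sigma=\sigma_i$ and $m=m_i$, and measure $z$ and $\mu$ in units of $\sigma_i$. Then $\sigma_i^2w(m+1)\ge2^i$ and $\mu(k)\ge3+m-k$ for $k\le m$. For large $i$ we also have $0\le\mu(m+1)\le1$. For a constant $D\ge8$, consider the event
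\[
z(k)\ge2\ \text{ for all }k\le m,\qquad z(m+1)\ge D .
\]
Its probability is at least $[1-\Phi(D)]\prod_{j\ge1}\Phi(j)>0$, where $\Phi$ is the standard normal distribution function.

Choose $t\in\T\cap[4w(m+1),8w(m+1)]$, so that $r_t(m+1)\le1/2$. Let $s$ satisfy $h_s(m+1)\le1/4$. Then $s<t$, and
\[
U(s)-U(t)=\sum\bigl[(r_s^2-r_t^2)z^2-2(r_s-r_t)\bigr].
\]
On our event, the terms with $k\le m$ are at least $-2r_sh_s$. The term with $k=m+1$ is at least $5D^2/16-2$. The remaining terms are at least $-2h_t$. By \eqref{step} and \eqref{elem}, the sum is at least $5D^2/16-C$, which is positive for large $D$. Hence $h_{\hat t}(m+1)>1/4$, and
\[
\|\hat\beta_{\hat t}-\beta\|^2\ge\sigma_i^2w(m+1)(D/4-1)^2\ge2^i .
\]
This completes the proof. \qed

\begin{remark}\label{r2}
The lower bounds in Theorems \ref{t3}--\ref{t5} carry over to GCV as $n\to\infty$. Let $\hat t_n$ be the GCV choice based on $z(1),\dots,z(n)$ and on $\T\cap[1,T_n]$, where $T_n\to\infty$. By the law of large numbers, \eqref{GCV} minus $\sum_{k\le n}z^2$ converges a.s.\ to $U(t)$, uniformly on bounded sets. Along a subsequence on which $\hat t_n\to\infty$, the loss tends to infinity, because $Z^-(u)\to\infty$ in the proof of Lemma \ref{l2}. Along a bounded subsequence, every limit point of the loss equals $\ell(t)$ for some minimizer $t$ of $U$. Our lower bounds hold for all minimizers simultaneously, so Fatou's lemma applies.
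\end{remark}

\end{document}
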